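\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\p}{\partial}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

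\title{\bf Hitchin's Equations on a Closed Riemann Surface\\ and Four-Dimensional Chern--Simons Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bittleston, Mason and Moosavian derived Hitchin's equations, locally on a Riemann surface, from a one-parameter family of four-dimensional Chern--Simons theories. We show that their family is the diagonal of a family with two complex parameters, and we formulate these theories on a closed surface. The boundary data are two holomorphic bundles or, on the diagonal, a bundle with a first-order deformation. Every solution of Hitchin's equations occurs. The symplectic form is the average of two K\"ahler forms of the Hitchin moduli space, and the on-shell action is a potential for it which determines the whole hyperk\"ahler metric. We then solve the boundary value problem for all very stable bundles. On the diagonal a solution always exists. Off the diagonal there are infinitely many, and at least $cT^d$ have energy at most $T$ for large $T$, where $d$ is the dimension of the moduli space of bundles.
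\end{abstract}

\tableofcontents

\section{Introduction}

Four-dimensional Chern--Simons (CS) theory promotes the Lax connection of a two-dimensional integrable system to a gauge field \cite{Costello,CY}. Bittleston, Mason and Moosavian \cite{BMM} brought Hitchin's equations into this framework. Their reduction to two dimensions is local on the surface, whereas the Hitchin moduli space is a global object. This paper gives a global construction for a larger family of theories and proves that the resulting boundary value problems have solutions.

\subsection{General Themes}

Let $\Sigma$ be a closed Riemann surface of genus $\mathsf g\ge2$. We consider pairs $(A,\varphi)$, where $A$ is an $\mathrm{SU}(n)$ connection on the trivial bundle, $n\geq 2$, and $\varphi\in\Omega^{1,0}(\mathfrak{sl}_n)$. Hitchin's equations \cite{H1} are
\begin{equation}\label{hitchin}
F_A+[\varphi,\varphi^*]=0,\qquad \dbar_A\varphi=0 .
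\end{equation}
They express the flatness, for all $z$, of the Lax form
\begin{equation}\label{lax}
\cA(z)=z^{-1}\varphi+A+z\varphi^*,\qquad \cA(\hat z)=-\cA(z)^*,\qquad \hat z:=-1/\bar z .
\end{equation}
The energy of a solution is $\|\varphi\|^2=\im\int_\Sigma\tr(\varphi\wedge\varphi^*)$. The moduli space $\cM$ of irreducible solutions is a connected hyperk\"ahler manifold \cite{H1,S1,S2}. In the conventions of \cite{BMM}, its K\"ahler forms are read off from
\begin{equation}\label{varpi}
\varpi(z):=-\frac1{4\pi}\int_\Sigma\tr(\delta\cA\wedge\delta\cA)=z^{-1}\Omega_++\Omega_{\mathcal I}-z\overline{\Omega}_+,\qquad \Omega_+=\tfrac{\im}{2}(\Omega_{\mathcal J}+\im\Omega_{\mathcal K}).
\end{equation}
The complex structure $\mathcal J_\zeta$ with twistor parameter $\zeta$ has K\"ahler form
\begin{equation}\label{kahler}
\Omega_\zeta=\frac{(1-|\zeta|^2)\Omega_{\mathcal I}-2\bar\zeta\,\Omega_+-2\zeta\,\overline\Omega_+}{1+|\zeta|^2}.
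\end{equation}

For each $\zeta$, Propositions 1.1 and 1.2 of \cite{BMM} provide a 4d CS theory which reduces locally to an action for \eqref{hitchin}. Its symplectic form, evaluated on Lax forms, is $\Omega_\zeta$. The restriction to a local patch is essential. At $\zeta=0$ the boundary conditions of \cite{BMM} make $\varphi^*=\dbar_A\Psi$ exact, so on a closed surface
\[
\|\varphi\|^2=\im\int_\Sigma\tr(\varphi\wedge\dbar_A\Psi)=\im\int_\Sigma\tr(\Psi\,\dbar_A\varphi)=0 .
\]
For general $\zeta$ they force the holomorphic bundle
\[
E_\zeta(A,\varphi):=(\Sigma\times\C^n,\ \dbar_A+\zeta\varphi^*)
\]
to be trivial. A global theory therefore needs nontrivial boundary data, and one has to ask which data admit solutions.

We write $\cN$ for the moduli space of stable rank $n$ bundles with trivial determinant. It is a complex manifold of dimension $d=(n^2-1)(\mathsf g-1)$. A bundle is \emph{very stable} if it has no nonzero nilpotent holomorphic Higgs field. The very stable bundles form a dense Zariski open subset of $\cN$ \cite{Laumon}.

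\subsection{Contributions of the Paper}

Fix a divisor $Z=\zeta_1+\zeta_2$ in $\C$ with $1+\bar\zeta_1\zeta_2\ne0$, so that $Z$ is disjoint from its antipode $\hat Z$. Put
\begin{equation}\label{omega}
\omega_Z=\frac{|1+\bar\zeta_1\zeta_2|^2\;z\,\rd z}{(z-\zeta_1)(z-\zeta_2)(1+\bar\zeta_1z)(1+\bar\zeta_2z)} .
\end{equation}
For $\zeta_1=\zeta_2=\zeta$ this is the one-form of \cite{BMM}. A \emph{boundary datum} $\E$ is a holomorphic $\mathrm{SL}(n,\C)$ bundle on $\Sigma\times Z$. Concretely, it is a pair of bundles $(E_1,E_2)$ if $\zeta_1\neq\zeta_2$, and a bundle $E$ with a class $\eta\in H^1(\End_0E)$ if $\zeta_1=\zeta_2=\zeta$. In the two cases a pair $(A,\varphi)$ has boundary datum
\[
\mathbf e_Z(A,\varphi)=(E_{\zeta_1},E_{\zeta_2}),\qquad \mathbf e_Z(A,\varphi)=(E_\zeta,[\varphi^*]).
\]
Data with stable underlying bundles are parametrized by $\cN_Z=\cN\times\cN$ and $\cN_Z=T\cN$ respectively.

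\paragraph{Global 2d Actions from 4d CS Theory (\S\ref{s:2d}--\ref{s:red}).}
As in \cite{BMM}, we work with 4d fields which are holomorphically trivial on each $\CP^1$ and have a positive real structure. We call these fields \emph{regular}.

\begin{prop}\label{P1}
For each $Z$ and $\E$, the 4d CS theory \eqref{S4} on $\Sigma\times\CP^1$ reduces on regular fields to the 2d action $S_Z$ of \eqref{S2}, whose field equations are \eqref{hitchin}. Gauge classes of regular solutions correspond bijectively to gauge classes of solutions of \eqref{hitchin} equipped with an isomorphism $\mathbf e_Z(A,\varphi)\cong\E$. In particular, every solution of Hitchin's equations occurs for exactly one isomorphism class of $\E$.
\end{prop}

Apart from the Dirichlet case $Z=\hat Z$, the forms $\omega_Z$ are up to scale the only ones that give \eqref{lax} with chiral boundary conditions (Lemma \ref{class}).

\paragraph{The Hyperk\"ahler Structure from the On-Shell Action (\S\ref{s:symp}).}
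We next allow the boundary datum to vary.

\begin{prop}\label{P2}
The symplectic form of the 4d theory on $\cM$ is
\[
\Omega_{\mathrm{CS}_4}=\tfrac12(\Omega_{\zeta_1}+\Omega_{\zeta_2}).
\]
On a dense open subset of $\cM$, the map $\mathbf e_Z$ is a local diffeomorphism to $\cN_Z$. There the on-shell value $W$ of $S_Z$, regarded as a local function on $\cN_Z$, satisfies
\[
\tfrac12(\Omega_{\zeta_1}+\Omega_{\zeta_2})=\frac{\im}{4\pi}\p\dbar W .
\]
Moreover $W$ determines $\Omega_{\mathcal I},\Omega_{\mathcal J},\Omega_{\mathcal K}$, and hence the metric, through \eqref{gen1} and \eqref{gen2}.
\end{prop}

Thus a single theory of the family already yields the entire hyperk\"ahler structure.

\paragraph{Existence of Solutions (\S\ref{s:diag}--\ref{s:off}).}
Our main analytic result requires no smallness assumption on the data.

\begin{prop}\label{P3}\leavevmode
\begin{enumerate}
\item[(a)] Let $\zeta_1=\zeta_2$. For every very stable $E$ and every $\eta\in H^1(\End_0E)$ there is a solution with boundary datum $(E,\eta)$.
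\item[(b)] Let $\zeta_1\ne\zeta_2$. For all very stable $E_1,E_2$, infinitely many points of $\cM$ have boundary datum $(E_1,E_2)$. There is $c>0$ such that, for all large $T$, at least $cT^d$ of them have energy at most $T$.
\end{enumerate}
\end{prop}

Part (a) concerns the global versions of the theories of \cite{BMM}. For $(\zeta_1,\zeta_2)=(0,1)$, part (b) says that infinitely many Higgs fields on $E_1$ correspond, under non-abelian Hodge theory, to holomorphic connections on $E_2$.

\begin{rmk}
Several ingredients come from earlier work. Chiral boundary conditions and the method of reduction are due to Costello and Yamazaki \cite{CY}, and we follow the version in \cite{BMM}. Groups of jets at the poles of $\omega$ appear in \cite{BSV}. Actions relative to a background connection are used for the nonlinear Schr\"odinger and KdV equations in \cite{B,GP}.

The description of a hyperk\"ahler metric by a generating function between two of its complex structures is known from generalized K\"ahler geometry \cite{LRUZ,Dyck}. Proposition \ref{P2} identifies the on-shell CS action as such a function.

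Prescribing a Dolbeault class in place of a holomorphic differential is an idea of Gon\c calves and Uhlenbeck for the Gauss--Codazzi equations \cite{GU,HLT}. That problem is the closest precedent we know for part (a). The spaces of Higgs fields and of connections on a fixed bundle are among the Lagrangians compared in \cite{CW} through the conformal limit. Our proof of (b) is guided by the semiflat picture of \cite{GMN} and uses the estimates of \cite{MSWW,MS}.
\end{rmk}

\section{From 4d Chern--Simons Theory to Global Solutions}

We first give the 2d action, then define the 4d theory and reduce it. The last subsection treats the symplectic structure.

Let $q=(z-\zeta_1)(z-\zeta_2)$ and $\cO_Z=\C[z]/(q)$, and write $\Res_Z$ for the sum of residues at the points of $Z$. We will use three elementary facts.
\begin{enumerate}
\item[(R1)] The pairing $(r,s)\mapsto\Res_Z(rs\,\omega_Z/z)$ on $\cO_Z$ is nondegenerate. This holds because $q\,\omega_Z/z$ has neither a zero nor a pole on $Z$.
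\item[(R2)] If $u^\dagger(z)=\overline{u(\hat z)}$, then $\Res_{\hat Z}(u^\dagger\omega_Z)=-\overline{\Res_Z(u\,\omega_Z)}$. This holds because the antipodal map pulls $\omega_Z$ back to $-\overline{\omega}_Z$.
\item[(R3)] If $X=z^{-1}X_-+X_0+zX_+$ is real for the antipodal map and $zX\equiv0$ mod $q$, then $X=0$. Indeed, $zX$ is a section of $\cO(2)$ vanishing on the degree four divisor $Z+\hat Z$.
\end{enumerate}

\subsection{The 2d Action}\label{s:2d}

Split the Lax form of an arbitrary pair, not necessarily a solution, as
\[
a=\cA^{0,1}=A^{0,1}+z\varphi^*,\qquad b=\cA^{1,0}=-a(\hat z)^* .
\]
Since $a$ has degree at most one in $z$, pairs correspond bijectively to classes $a\in\Omega^{0,1}(\mathfrak{sl}_n\otimes\cO_Z)$. The group $\cG_Z=C^\infty(\Sigma,\mathrm{SL}(n,\cO_Z))$ acts on these classes by gauge transformations. Its orbits are the isomorphism classes of boundary data.

Fix a representative $a^0$ of $\E$. The 2d field is $g\in\cG_Z$, and it determines a pair $(A,\varphi)$ by
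\begin{equation}\label{ag}
a\equiv ga^0g^{-1}-\dbar g\,g^{-1}\pmod q .
\end{equation}
With $J=\rd g\,g^{-1}$, define
\begin{equation}\label{S2}
\begin{aligned}
S_Z[g;a^0]&=-4\Im\Res_Z\,\omega_Z\Big(\Gamma+\frac12\int_\Sigma\tr(a\wedge b)\Big),\\
\Gamma&=\frac12\int_\Sigma\tr(J^{1,0}\wedge J^{0,1})-\frac16\int_Y\tr J^3-\int_\Sigma\tr(g^{-1}\p g\wedge a^0).
\end{aligned}
\end{equation}
Here $g$ is extended to a three-manifold $Y$ with $\p Y=\Sigma$. A different extension changes $S_Z$ by a constant. For $\zeta_1\ne\zeta_2$ this action describes two coupled WZW-type fields with levels $\Res_{\zeta_i}\omega_Z$. For $q=z^2$ and $a^0=0$, the fields of \cite{BMM} are recovered from $g=g_0(1-z\widetilde\psi)$ and $h=g_0^*g_0$.

\begin{lem}\label{var}
Put $\xi=\delta g\,g^{-1}$ and $b^g=g^{-1}bg+g^{-1}\p g$. Then
\begin{equation}\label{dS}
\delta S_Z=-4\Im\Res_Z\,\omega_Z\int_\Sigma\tr\big(\xi F(\cA)+\delta a^0\wedge b^g\big).
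\end{equation}
At fixed $a^0$, the field equations are Hitchin's equations.
\end{lem}

\begin{proof}
Let $H(a_1,a_2)=\Res_Z\omega_Z\int\tr(a_1\wedge b_2)$. The one-form whose residue is taken has poles only on $Z+\hat Z$. The residue theorem and (R2) then give $H(a_2,a_1)=-\overline{H(a_1,a_2)}$. Hence $\delta\Im\frac12H(a,a)=\Im H(\delta a,a)$.

First vary $g$. From $\delta J=\rd\xi+[\xi,J]$ and $\rd J=J\wedge J$ we obtain
\begin{align*}
\delta\int_\Sigma\tr(J^{1,0}\wedge J^{0,1})&=\int_\Sigma\tr(\p\xi\wedge J^{0,1}-\dbar\xi\wedge J^{1,0}),\\
-\tfrac13\,\delta\int_Y\tr J^3&=\int_\Sigma\tr(\p\xi\wedge J^{0,1}+\dbar\xi\wedge J^{1,0}).
\end{align*}
Also $\delta(g^{-1}\p g)=g^{-1}(\p\xi)g$. Therefore $\delta\Gamma\equiv-\int\tr(\p\xi\wedge a)=\int\tr(\xi\,\p a)$. Since $\delta a\equiv-\dbar_a\xi$, integration by parts gives $H(\delta a,a)=\Res_Z\omega_Z\int\tr(\xi\,\dbar_ab)$. As $F(\cA)=\p a+\dbar_ab$, this proves the first term of \eqref{dS}. The second follows from $\delta a\equiv g\,\delta a^0g^{-1}$ at fixed $g$.

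By (R1), $g$ is critical exactly when $zF(\cA)\equiv0$ mod $q$. By (R3), this means $F(\cA)=0$.
\end{proof}

\subsection{4d CS Theory Setup}

The boundary conditions of \cite{BMM} prescribe orders of zeros and poles for the two components along $\Sigma$ of a field $\alpha$. In terms of divisors on $\CP^1$ they read
\begin{equation}\label{bc}
(\alpha^{1,0})\ge-D_+,\qquad(\alpha^{0,1})\ge-D_-,\qquad D_++D_-=(\omega).
\end{equation}
The last equation makes the condition Lagrangian at each zero and pole of $\omega$. We call \eqref{bc} a \emph{chiral} boundary condition if it also leaves no zero modes, that is, if $H^0(\cO(D_\pm))=0$. The poles allowed in the Lax form are the positive parts of $D_\pm$.

\begin{lem}\label{class}
Suppose that a chiral boundary condition allows exactly the poles of \eqref{lax}, and that the antipodal map exchanges $D_+$ and $D_-$. Then
\begin{equation}\label{D}
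D_+=[0]-\hat Z,\qquad D_-=[\infty]-Z
\end{equation}
for an effective divisor $Z$ of degree two in $\C$. Either $Z=\hat Z$, or $\omega$ is a multiple of $\omega_Z$.
\end{lem}

\begin{proof}
Both degrees are negative and their sum is $-2$, so both equal $-1$. The positive parts are $[0]$ and $[\infty]$, which gives \eqref{D}. If $Z$ meets $\hat Z$, then $\zeta_2=\hat\zeta_1$ and $Z=\hat Z$. Otherwise $(\omega)=(\omega_Z)$.
\end{proof}

When $Z=\hat Z$, both components are fixed at two antipodal points. This is the Dirichlet condition that leads to harmonic maps \cite{CY,BMM}, and we do not consider it further.

Let $B$ be the Lax form with $B^{0,1}\equiv a^0$ mod $q$. It need not be flat. Our fields are partial connections $\A=B+\alpha$, with components in $\Omega^1_\Sigma\oplus\Omega^{0,1}_{\CP^1}$, which satisfy $\A(\hat z)=-\A(z)^*$ and are smooth away from $z=0,\infty$. We call $0$, $\infty$ and the points of $Z+\hat Z$ \emph{special}. In some neighbourhood of each special point we require that $\A_{\bar z}=0$, that $\A$ is meromorphic in $z$, and that $\alpha$ obeys \eqref{bc} with the divisors \eqref{D}. Gauge transformations are real, holomorphic near the special points, and congruent to $1$ mod $q$ along $Z$. The action is
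\begin{equation}\label{S4}
S_{\mathrm{CS}_4}=\frac{\im}{8\pi^2}\int\omega_Z\wedge\tr\Big(2\alpha\wedge F_B+\alpha\wedge D_B\alpha+\frac23\alpha^3\Big)-\frac1{2\pi}H(a^0,a^0).
\end{equation}
The last term depends only on the boundary data and matters only in \S\ref{s:symp}. For $B=0$ and $Z=2\zeta$, we recover the action and the orders of vanishing of \cite{BMM}.

The integrand vanishes near the special points. By \eqref{bc}, the form $\omega_Z\int_\Sigma\tr(\alpha\wedge\delta\alpha)$ has no residues there. The variation therefore has no boundary term:
\begin{equation}\label{dS4}
\delta S_{\mathrm{CS}_4}=\frac{\im}{4\pi^2}\int\omega_Z\wedge\tr(\delta\A\wedge F_\A).
\end{equation}
A field is \emph{regular} if $\A_{\bar z}=f^{-1}\p_{\bar z}f$ for a smooth $f:\Sigma\times\CP^1\to\mathrm{SL}(n,\C)$ with $f(\hat z)^*f(z)=1$. By Liouville's theorem, $f$ is unique up to left multiplication by a map $\Sigma\to\mathrm{SU}(n)$.

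\subsection{Derivation of the 2d Action}\label{s:red}

\begin{proof}[Proof of Proposition \ref{P1}]
The frame $f$ is holomorphic near $Z$, so it defines $g=(f \bmod q)\in\cG_Z$. Every $g$ arises in this way. Indeed, $\mathrm{SL}(n,\cO_Z)$ is 2-connected, so $\cG_Z$ is connected and $g$ is a product of exponentials. Each exponent extends to a real function on $\Sigma\times\CP^1$, by cutting off a polynomial representative near $Z$ and adding its antipodal image. Two frames with the same $g$ differ by a gauge transformation.

Let $\cA$ be the Lax form determined by \eqref{ag}, and write
\[
f\A f^{-1}-\rd f\,f^{-1}=\cA+\A',\qquad \rd=\rd_\Sigma+\dbar_{\CP^1}.
\]
Then $\A'$ has components only along $\Sigma$ and satisfies \eqref{bc}. The equations obtained by varying these components say that $\A'$ is holomorphic in $z$. Since $\deg D_\pm=-1$, they give $\A'=0$.

On the locus $\A'=0$ we have $F_\A=f^{-1}F(\cA)f$ and $\delta\A_{\bar z}=f^{-1}(\p_{\bar z}\xi)f$, where $\xi=\delta f\,f^{-1}$. Put $u=\int_\Sigma\tr(\xi F(\cA))$. Then $u^\dagger=u$, and $u\,\omega_Z$ is singular only on $Z+\hat Z$. Using \eqref{dS4}, Stokes' theorem, (R2) and Lemma \ref{var} in turn, we find
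\[
\delta S_{\mathrm{CS}_4}=\frac{\im}{4\pi^2}\int_{\CP^1}\omega_Z\wedge\dbar u=-\frac1{2\pi}\Res_{Z+\hat Z}(u\,\omega_Z)=-\frac{\im}{\pi}\Im\Res_Z(u\,\omega_Z)=\frac{\im}{4\pi}\delta S_Z .
\]
The functionals $S_{\mathrm{CS}_4}$ and $\frac{\im}{4\pi}S_Z$ agree at $f=1$. They therefore agree up to the locally constant ambiguity associated with the Wess--Zumino term.

The remaining field equation is $F(\cA)=0$. Gauge classes of regular solutions thus correspond to those $g$ for which \eqref{ag} solves \eqref{hitchin}, modulo left multiplication by unitary gauge transformations. Such a $g$ is precisely an isomorphism from $\E$ to the boundary datum of the solution.
\end{proof}

\subsection{Symplectic Structure and the On-Shell Action}\label{s:symp}

Following \cite{BMM}, we define
\[
\Omega_{\mathrm{CS}_4}=\frac{\im}{8\pi^2}\int_\Sigma\oint\omega_Z\wedge\tr(\delta\A\wedge\delta\A),
\]
where the contour encloses $Z$ but not $\hat Z$. We evaluate this form on families of solutions in which $\E$ may vary.

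\begin{proof}[Proof of Proposition \ref{P2}]
On flat connections over a closed surface, $\int\tr(\delta\A\wedge\delta\A)$ is unchanged by field-dependent gauge transformations. Hence $\Omega_{\mathrm{CS}_4}=\Res_Z(\varpi\,\omega_Z)$. Let $N_i=1+|\zeta_i|^2$. For a polynomial $P$ and $\zeta_1\ne\zeta_2$,
\[
\Res_Z\frac{P\omega_Z}{z}=\frac{N_2(1+\bar\zeta_1\zeta_2)P(\zeta_1)-N_1(1+\bar\zeta_2\zeta_1)P(\zeta_2)}{N_1N_2(\zeta_1-\zeta_2)} .
\]
For $P=1,z,z^2$ this equals, respectively,
\[
-\sum_i\frac{\bar\zeta_i}{N_i},\qquad \frac12\sum_i\frac{1-|\zeta_i|^2}{N_i},\qquad \sum_i\frac{\zeta_i}{N_i}.
\]
These values extend to $\zeta_1=\zeta_2$ by continuity. Comparison with \eqref{varpi} and \eqref{kahler} gives the first claim.

The locus where $E_{\zeta_i}$ is not stable is a proper $\mathcal J_{\zeta_i}$-analytic subset of $\cM$. The complement of these two loci is therefore connected and dense, and $\mathbf e_Z$ is real analytic on it. At a point with $\varphi=0$, tangent vectors are pairs of harmonic forms $(\dot A^{0,1},\dot\varphi^*)$. The differential of $\mathbf e_Z$ sends such a pair to $\dot A^{0,1}+z\dot\varphi^*\in H^1(\End_0E)\otimes\cO_Z$, so it is an isomorphism. By analyticity it is an isomorphism on a dense open set.

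Near a point of that set, choose forms $\beta_1,\dots,\beta_d$ representing an $\cO_Z$-basis of $H^1(\End_0\E)$. The family $a^0(t)=a^0+\sum t_j\beta_j$, with $t_j\in\cO_Z$, gives holomorphic coordinates $t\in\C^{2d}$ on $\cN_Z$. Let $g(t)$ be a corresponding smooth family of solutions, and put
\[
W(t)=S_Z[g(t);a^0(t)],\qquad p_j=\int_\Sigma\tr(\beta_j\wedge zb^g)\in\cO_Z .
\]
By \eqref{dS}, $\rd W=-4\Im\theta$, where $\theta=\Res_Z(\omega_Z/z)\sum p_j\,\rd t_j$. This form has type $(1,0)$, so
\begin{equation}\label{gen1}
\p W=2\im\Res_Z\frac{\omega_Z}{z}\sum_jp_j\,\rd t_j .
\end{equation}
Now compute $\varpi$ near $Z$ from $\A$. There $\A^{0,1}\equiv a^0(t)$ and $z\A^{1,0}\equiv zb^g$ mod $q$. Hence
\begin{equation}\label{gen2}
z\,\varpi(z)\equiv\frac1{2\pi}\sum_j\rd p_j\wedge\rd t_j\pmod q .
\end{equation}
It follows that $\dbar\p W=2\im\,\rd\theta=4\pi\im\,\Omega_{\mathrm{CS}_4}$, as claimed.

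Finally, \eqref{gen1} determines the $p_j$ from $W$ by (R1), and \eqref{gen2} then determines $\varpi$ by (R3). The three K\"ahler forms determine the metric.
\end{proof}

\section{Existence of Solutions at Coincident Points}\label{s:diag}

We prove Proposition \ref{P3}(a) by a Legendre transform on a finite-dimensional space. The main step is a quadratic lower bound.

\subsection{Reduction to a Lower Bound}

Let $E$ be very stable and put $V=H^0(\End_0E\otimes K_\Sigma)$, with any fixed norm $|\cdot|$. All metrics on $E$ will have determinant one. Let $h_0$ be the flat metric \cite{NS}. Donaldson's functional \cite{Don,S1} is defined by $M(h_0)=0$ and $\delta M=\im\int\tr(h^{-1}\delta h\,F_h)$.

Suppose $h=h_1e^\sigma$ and put $\tau=\p_{h_1}\sigma$. Taking matrix entries in an $h_1$-orthonormal eigenframe of $\sigma$, one has the standard formula
\begin{equation}\label{M}
M(h)=M(h_1)+\im\int\tr(\sigma F_{h_1})+\int\sum_{i,j}\frac{e^{-x_{ij}}-1+x_{ij}}{x_{ij}^2}\,|\tau_{ij}|^2,\qquad x_{ij}=\sigma_i-\sigma_j .
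\end{equation}
The quotient is $\frac12$ when $x_{ij}=0$. Taking $h_1=h_0$ shows that $M\ge0$.

For $\Theta\in V$ define
\[
\psi_h=\p_{h_0}+\Theta-\p_h,\qquad \cF_\epsilon(\Theta,h)=\|\psi_h\|_h^2+\epsilon M(h).
\]
This is a version of the Donaldson functional for $\lambda$-connections \cite{Moc}. We have $\dbar\psi_h=-F_h$. With $\rho=h^{-1}\delta h$, it follows that
\begin{equation}\label{dF}
\delta\cF_\epsilon=\im\int\tr\rho\big((2+\epsilon)F_h+[\psi_h,\psi_h^*]\big)+2\Re\,\im\int\tr(\delta\Theta\wedge\psi_h^*).
\end{equation}
If $\lambda_i$ are the eigenvalues of $\Theta$, then for every metric $h$
\begin{equation}\label{vs}
\|\Theta\|_h^2\ge\int\sum_i|\lambda_i|^2\ge c_0|\Theta|^2,\qquad c_0>0.
\end{equation}
The second inequality follows from very stability and compactness of the unit sphere of $V$.

\begin{lem}\label{coercive}
For each $\epsilon>-1$ there are $c,C>0$ such that $\cF_\epsilon(\Theta,h)\ge c|\Theta|^2-C$ for all $\Theta$ and $h$.
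\end{lem}

\begin{proof}[Proof of Proposition \ref{P3}(a), given the lemma]
Suppose first that $\zeta\ne0$. Put $N=1+|\zeta|^2$ and $\epsilon=|\zeta|^{-2}-1$. Given $(\Theta,h)$, define a pair, unitary with respect to $h$, by
\[
\varphi=\frac{\zeta}{N}\psi_h,\qquad\dbar_A=\dbar_E-\zeta\varphi^*,\qquad\p_A=\p_h+\bar\zeta\varphi .
\]
Then $E_\zeta=E$, and $\cA(\zeta)$ is the flat connection $\dbar_E+\p_{h_0}+\Theta$. This connection is irreducible because $E$ is stable. The Kobayashi--Hitchin correspondence for $\lambda$-connections \cite{Moc} gives a unique $h=h(\Theta)$ for which the pair solves \eqref{hitchin}. It depends smoothly on $\Theta$ by the implicit function theorem. For this metric,
\[
F_h=F_A-|\zeta|^2[\varphi,\varphi^*]=-N[\varphi,\varphi^*]=-\frac{1}{2+\epsilon}[\psi_h,\psi_h^*].
\]
By \eqref{dF}, the function $k(\Theta)=\cF_\epsilon(\Theta,h(\Theta))$ therefore has differential $2\Re\,\im\int\tr(\delta\Theta\wedge\psi_h^*)$, where $\psi_h^*=N\varphi^*/\bar\zeta$. By Lemma \ref{coercive}, the function
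\[
k(\Theta)-2\Re\Big(\frac{\im N}{\bar\zeta}\int\tr(\Theta\wedge\eta)\Big)
\]
attains a minimum on $V$. At the minimum, $\varphi^*-\eta$ pairs to zero with $V$. Serre duality gives $[\varphi^*]=\eta$.

For $\zeta=0$, take $\varphi=\Theta$ and let $h$ be the harmonic metric of $(E,\Theta)$ \cite{H1,S1}. It is critical for $\|\Theta\|_h^2+M(h)$. The critical value $k(\Theta)$ has differential $2\Re\,\im\int\tr(\delta\Theta\wedge\varphi^*)$, and $k\ge c_0|\Theta|^2$ by \eqref{vs}. Minimizing $k-2\Re\,\im\int\tr(\Theta\wedge\eta)$ completes the proof.
\end{proof}

\subsection{Proof of the Lower Bound}

Since $M\ge0$, it is enough to treat $-1<\epsilon<0$. The term $\epsilon M$ is then unbounded below. We control it by adding a total derivative built from a bounded truncation of $\sigma$. Put
\[
\gamma=1+\epsilon\in(0,1),\qquad L=1+2/\gamma .
\]

\paragraph{Truncation.}
Let $c_k=Lk(n-k)/2$. Let $\mathsf p$ be the nearest-point projection of the hyperplane $\sum v_i=0$ in $\R^n$ onto the bounded polytope
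\[
\sum_{i\in I}v_i\le c_{|I|}\quad\text{for all }I\subset\{1,\dots,n\}.
\]
The map $\mathsf p$ is Lipschitz, piecewise affine and equivariant under permutations. On each affine piece its derivative $P$ is an orthogonal projection.

Write $v'=\mathsf p(v)$. Suppose the constraint for $I$ is an equality at $v'$, with $|I|=k$, $i\in I$ and $j\notin I$. The constraints for $I\setminus\{i\}$ and $I\cup\{j\}$ give
\[
v_i'-v_j'\ge2c_k-c_{k-1}-c_{k+1}=L .
\]
Modulo constant vectors, $v-v'$ is a nonnegative combination of the indicator vectors of such sets $I$. Thus, for any $i,j$, the differences $x=v_i-v_j$ and $y=v'_i-v'_j$ satisfy
\begin{equation}\label{tri}
y=x,\qquad\text{or}\qquad x\ge y\ge L,\qquad\text{or}\qquad x\le y\le-L .
\end{equation}

Fix a smooth metric $h_1$ and write $h=h_1e^\sigma$. Define $\sigma'$ by applying $\mathsf p$ to the eigenvalues of $\sigma$. It is Lipschitz, and $|\sigma'|\le C_1$ with $C_1$ depending only on $n$ and $L$. Writing $\psi=\psi_{h_1}$, we claim that
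\begin{equation}\label{key}
\cF_\epsilon(\Theta,h)\ge\frac{|\epsilon|}{2}\|\psi\|^2-C_1\big\|[\psi,\psi^*]\big\|_{L^1}-C(h_1),
\end{equation}
where norms and adjoints refer to $h_1$.

The left side is continuous in $h$. We may therefore add a small generic constant to $\sigma$ in a global unitary frame. By Fubini's theorem, we may then assume that almost everywhere the eigenvalues of $\sigma$ are distinct and lie in the interior of an affine piece of $\mathsf p$.

\paragraph{A Pointwise Inequality.}
For any Hermitian Lipschitz $s$, the equation $\dbar\psi=-F_{h_1}$ gives $\int\langle\psi,\p_{h_1}s\rangle=-\im\int\tr(sF_{h_1})$. Apply this to $s=\sigma$ and $s=\sigma'$, and use \eqref{M}. The result is
\[
\cF_\epsilon(\Theta,h)=\epsilon M(h_1)+(2+\epsilon)\,\im\int\tr(\sigma'F_{h_1})+\int Q,
\]
where
\[
Q=|\psi_h|_h^2+\epsilon\sum_{i,j}\frac{e^{-x_{ij}}-1+x_{ij}}{x_{ij}^2}|\tau_{ij}|^2-\epsilon\Re\langle\psi,\tau\rangle+(2+\epsilon)\Re\langle\psi,\p_{h_1}\sigma'\rangle .
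\]
The two terms preceding $\int Q$ are bounded in terms of $h_1$ alone. We estimate $Q$ in an eigenframe of $\sigma$.

For $i\ne j$, put $x=\sigma_i-\sigma_j$, $y=\sigma'_i-\sigma'_j$ and $\tau_{ij}=x\beta$. Then
\[
(\p_{h_1}\sigma')_{ij}=y\beta,\qquad(\psi_h)_{ij}=\psi_{ij}-(1-e^{-x})\beta,
\]
and the last entry has weight $e^x$ in $|\psi_h|^2_h$. Set $m_\pm=e^{\pm x}-1\mp x>0$ and $r=x-y$. The contribution $Q_{ij}$ of this entry satisfies
\[
Q_{ij}-(1+y)|\psi_{ij}|^2=(m_++r)|\psi_{ij}|^2-\big(2m_++(1+\gamma)r\big)\Re(\psi_{ij}\bar\beta)+(m_++\gamma m_-)|\beta|^2 .
\]
The coefficient of $|\beta|^2$ is positive, and the determinant of this Hermitian form is
\[
\Delta=\gamma(m_+m_-+rm_--rm_+)-\tfrac14(1+\gamma)^2r^2 .
\]
If $r=0$ then $\Delta\ge0$. Since $\Delta$ is invariant under $(x,y)\mapsto(-x,-y)$, by \eqref{tri} it remains to treat $x\ge y\ge L$. In that case $0\le r\le x$, $m_+\ge x^2/2$ and $m_--r\ge L-1$. Hence
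\[
\Delta\ge\gamma\,m_+(m_--r)-x^2\ge\tfrac12\gamma(L-1)x^2-x^2=0 .
\]
Thus $Q_{ij}\ge(1+y)|\psi_{ij}|^2$ in every case.

Let $\psi_{\rm d}$ and $\tau_{\rm d}$ be the vectors of diagonal entries. The diagonal of $\p_{h_1}\sigma'$ is $P\tau_{\rm d}$. The diagonal entries therefore contribute
\[
|\psi_{\rm d}|^2+\Big(1+\frac\epsilon2\Big)\Big(|\tau_{\rm d}|^2-2\Re\langle(1-P)\psi_{\rm d},\tau_{\rm d}\rangle\Big)\ge\frac{|\epsilon|}2|\psi_{\rm d}|^2 .
\]
Finally, $\sum_{i,j}(\sigma'_i-\sigma'_j)|\psi_{ij}|^2$ is the trace pairing of $\sigma'$ with $[\psi,\psi^*]$, so its absolute value is at most $C_1|[\psi,\psi^*]|$. Summing and integrating proves \eqref{key}.

\paragraph{Choice of the Reference Metric.}
Fix a unit vector $\Theta_0\in V$, an area form on $\Sigma$, and $\nu>0$. At each point of $\Sigma$, the metrics with $|\Theta_0|^2_h<\sum|\lambda_i|^2+\nu$ form a nonempty, open, geodesically convex set. Patching local choices by geodesic interpolation gives a smooth metric $h_1$ with this property everywhere. By Schur triangularization, $\Theta_0$ is then pointwise within $\sqrt\nu$ of a normal matrix. For small $\nu$ we obtain
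\[
C_1\big\|[\Theta_1,\Theta_1^*]\big\|_{L^1}<|\epsilon|c_0/4
\]
for $\Theta_1=\Theta_0$, and hence for all unit vectors $\Theta_1$ near $\Theta_0$.

For $\Theta=R\Theta_1$, the form $\psi$ differs from $R\Theta_1$ by the fixed form $\p_{h_0}-\p_{h_1}$. So \eqref{key} and \eqref{vs} give
\[
\cF_\epsilon(R\Theta_1,h)\ge\tfrac14|\epsilon|c_0R^2-C'(1+R)\qquad\text{for all }h\text{ and }R\geq0 .
\]
Finitely many such neighbourhoods cover the unit sphere. This proves Lemma \ref{coercive}.\qed

\section{Existence of Solutions at Distinct Points}\label{s:off}

We show that, for a large Higgs field, $E_\zeta$ is approximately obtained by translating the spectral line bundle. A degree argument then produces one solution for each lattice point in a large region.

\subsection{Spectral Data and Large Higgs Fields}\label{s:facts}

We use the following known results.

\paragraph{Spectral Data \cite{H2,BNR,DM}.}
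The Hitchin base $\mathbf B=\bigoplus_{m=2}^nH^0(K_\Sigma^m)$ has dimension $d$. For $u$ in a dense open subset $\mathbf B^\circ$, the discriminant has simple zeros. The spectral curve $\pi:S_u\to\Sigma$ is then smooth and connected, with one simple ramification point over each branch point. Higgs bundles over $u$ are stable, and correspond bijectively to line bundles $\mathcal L$ on $S_u$ with $\det\pi_*\mathcal L\cong\cO$. Here $E=\pi_*\mathcal L$, and $\varphi$ is multiplication by the tautological form $\lambda_u$.

These line bundles form a torsor over the connected Prym variety $\mathsf H/\Lambda$. The space $\mathsf H\subset H^1(S_u,\im\R)$ is the kernel of the trace, has real dimension $2d$, and contains the lattice $\Lambda=\mathsf H\cap H^1(S_u,2\pi\im\mathbb Z)$. It acts by tensoring with flat unitary line bundles.

Over a small closed ball $O\subset\mathbf B^\circ$ we identify the spaces $\mathsf H$ by the Gauss--Manin connection and choose a continuous origin in the torsors. The line bundles are then labelled $\mathcal L_{u,v}$, with $u\in O$ and $v\in\mathsf H/\Lambda$. The derivative of $u\mapsto[\lambda_u]$ identifies $\mathbf B$ with the trace-free holomorphic one-forms on $S_u$. Consequently
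\begin{equation}\label{kappa}
\kappa_\zeta:O\to\mathsf H,\qquad\kappa_\zeta(u)=[\zeta\bar\lambda_u-\bar\zeta\lambda_u],
\end{equation}
is a local diffeomorphism for $\zeta\neq0$.

\paragraph{The Limiting Metric \cite{MSWW,Fred,MS}.}
Give $\mathcal L$ the flat metric in which a local frame has norm comparable to $|x|^{-1/2}$ at each ramification point, where $x$ is a local coordinate on $S_u$. Let $h_\infty$ be its pushforward, normalized to determinant one. Let $h_R$ be the harmonic metric of $(E,R\varphi)$. On compact sets disjoint from the branch points,
\begin{equation}\label{MS}
h_\infty^{-1}h_R=1+O(e^{-cR}).
\end{equation}
By the family theorem of Mochizuki and Szab\'o \cite[\S1.2.4]{MS}, the constants are locally uniform in $(u,\mathcal L)$. They are therefore uniform over $O\times\mathsf H/\Lambda$, outside discs of fixed size around the branch points.

\paragraph{The Local Model \cite{GMN,MSWW}.}
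On $\C$ with coordinate $y$, put
\[
\varphi_0=\begin{pmatrix}0&y\\1&0\end{pmatrix}\rd y,\qquad k_\infty=\diag(|y|^{-1/2},|y|^{1/2}).
\]
The field $\varphi_0$ has a smooth harmonic metric $k=k_\infty\diag(e^{-\nu},e^{\nu})$, where the function $\nu$ and its derivatives are $O(e^{-c|y|^{3/2}})$ at infinity.

\subsection{The Bundle $E_\zeta$ at Large Energy}

Fix $\zeta\in\C$. In the local model, let $F=\frac23y^{3/2}$. Let $U_0$ act on the two eigenlines of $\varphi_0$ by the two values of $\exp(\bar\zeta F-\zeta\bar F)$. It is single valued on $\C\setminus\{0\}$, is $k_\infty$-unitary, and has determinant one. Moreover
\begin{equation}\label{U}
U_0^{-1}(\dbar+\zeta\varphi_0^{*k_\infty})U_0=\dbar,\qquad U_0^{-1}\p_{k_\infty}U_0=\p_{k_\infty}+\bar\zeta\varphi_0 .
\end{equation}

\begin{lem}\label{model}
There is a smooth $G:\C\to\mathrm{SL}(2,\C)$ with $(\dbar+\zeta\varphi_0^{*k})G=0$ and $U_0^{-1}G=1+O(|y|^{-1})$ at infinity.
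\end{lem}

\begin{proof}
The entries of $U_0^{\pm1}$ are $O(|y|^{1/2})$. Hence $U_0^{-1}(\dbar+\zeta\varphi_0^{*k})U_0=\dbar+\beta$, where $\beta$ and its derivatives decay faster than any power. Outside a large disc, iteration of the Cauchy transform solves $(\dbar+\beta)Y=0$ with $Y-1=O(|y|^{-1})$. Interior estimates give $\p_yY=O(|y|^{-1})$.

The frame $U_0Y$ extends the holomorphic bundle defined by $\dbar+\zeta\varphi_0^{*k}$ to $\CP^1$. The extension has degree zero because $\det Y\to1$. If it is trivial, we take for $G$ the global frame which agrees with $U_0Y$ at infinity.

Otherwise the extension has a nonzero section $s$ vanishing at infinity. Write $s=U_0Y(s_1,s_2)^{\rm T}$, where $s_1,s_2$ are holomorphic at infinity and vanish there. By Hitchin's equations, $D=\zeta\p_k+\varphi_0$ maps holomorphic sections to holomorphic one-forms. Thus $\det(s,Ds)=\Phi(y)\,\rd y$ with $\Phi$ entire. By \eqref{U}, in the frame $U_0Y$ we have
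\[
D=\zeta\p+(1+|\zeta|^2)\begin{pmatrix}O(1)&y+O(1)\\1+O(|y|^{-1})&O(1)\end{pmatrix}\rd y .
\]
Therefore
\[
\frac{\Phi}{1+|\zeta|^2}=s_1^2\,(1+o(1))-y\,s_2^2\,(1+o(1))+O(|s_1s_2|).
\]
This tends to zero at infinity, so $\Phi=0$. However, $s_1^2$ has even order at infinity and $ys_2^2$ has odd order, and they are not both zero. One of them thus dominates the other. It also dominates $|s_1s_2|\le|y|^{-1/2}\max(|s_1^2|,|ys_2^2|)$. Hence $\Phi\ne0$, a contradiction.
\end{proof}

Write $\Pi(u,v)=\pi_*\mathcal L_{u,v}$. Let $E_\zeta(R;u,v)$ be the bundle $E_\zeta$ of the solution associated with the Higgs bundle $(\Pi(u,v),R\varphi)$.

\begin{lem}\label{asym}
Let $\mathsf K\subset O\times\mathsf H/\Lambda$ be a compact set on which $\Pi$ is stable. For large $R$ and all $(u,v')\in\mathsf K$, the bundle $E_\zeta(R;u,v'-R\kappa_\zeta(u))$ is stable. As $R\to\infty$, it converges in $\cN$ to $\Pi(u,v')$, uniformly on $\mathsf K$. The corresponding solutions have energy $O(R^2)$.
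\end{lem}

\begin{proof}
Put $v=v'-R\kappa_\zeta(u)$, $E=\Pi(u,v)$ and $E'=\Pi(u,v')$. We construct a smooth isomorphism $E'\to E$ under which the operator $\dbar_E+\zeta R\varphi^{*h_R}$ becomes $\dbar_{E'}+O(R^{-1/3})$. All estimates will be uniform in $(u,v)$, and $c>0$ may change from line to line.

\smallskip\emph{Local frames.} Near a branch point there are a coordinate disc $|w|\le2r$ and a holomorphic frame $e$ of $E$ in which
\[
\varphi=\left(\mu+\begin{pmatrix}0&w\\1&0\end{pmatrix}\rd w\right)\oplus\diag(\mu_3,\dots,\mu_n),\qquad h_\infty=\diag(|w|^{-1/2},|w|^{1/2},1,\dots,1).
\]
Here $\mu$ and the $\mu_j$ are holomorphic scalar one-forms. The first two frame vectors are $\ell$ and $\sqrt w\,\ell$, where $\ell$ is a frame of $\mathcal L_{u,v}$ with $|\ell|^2=\frac12|w|^{-1/2}$.

The bundle $\mathcal L_{u,v'}$ is obtained from $\mathcal L_{u,v}$ by adding $\zeta R\bar\lambda_u$ to its $\dbar$-operator. So away from the branch points, $E'$ is the smooth bundle $E$ with operator $\dbar_E+\zeta R\varphi^{*h_\infty}$. Let $F$ be the primitive of $\lambda_u$ above the disc which vanishes above $w=0$. Let $U$ be the matrix, in the frame $e$, of multiplication by the unimodular function $\exp R(\bar\zeta F-\zeta\bar F)$. Then $eU$ is a holomorphic frame of $E'$ on the whole disc, and it is normalized for $\mathcal L_{u,v'}$ exactly as $e$ is for $\mathcal L_{u,v}$.

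We give $E'$ the metric $h_\infty$, replaced on $|w|\le r$ by a fixed smooth diagonal matrix in the frame $eU$. The resulting Hermitian holomorphic bundle depends only on $(u,v')$, and does so continuously.

\smallskip\emph{Comparison with the model.} Put $y=R^{2/3}w$ and $\mathsf d=\diag(R^{-1/6},R^{1/6})$. In the frame $(e_1,e_2)\mathsf d$, the trace-free part of the rank two block of $R\varphi$ is $\varphi_0$, and $h_\infty$ is $k_\infty$. Replacing $k_\infty$ by $k$ gives a harmonic metric $k_R$ for $R\varphi$ on the disc.

For two harmonic metrics, the function $\tr(k_R^{-1}h_R)+\tr(h_R^{-1}k_R)-2n$ is nonnegative and subharmonic \cite[Lemma 3.1]{S1}. By \eqref{MS} it is exponentially small on the boundary circle, and hence on the disc. In the frame $e$, the matrices $k_R^{\pm1}$ are bounded by a power of $R$. Therefore
\begin{equation}\label{close}
R(\varphi^{*h_R}-\varphi^{*k_R})=O(e^{-cR})\qquad\text{on }|w|\le2r .
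\end{equation}
We also have $|\varphi_0|_k\le C(1+|y|^{1/2})|\rd y|\le C'R|\rd w|$. Together with \eqref{MS}, this gives the energy bound.

\smallskip\emph{Gluing.} The rank two block of $U$ is a smooth unimodular scalar times $\mathsf d\,U_0(y)\,\mathsf d^{-1}$. Define $G_R$ from $U$ by replacing $U_0$ with the matrix $G$ of Lemma \ref{model}. Then $G_R$ is smooth on the disc, $G_R^{\pm1}$ are bounded by a power of $R$, and $(\dbar+\zeta R\varphi^{*k_R})G_R=0$. On the annulus $r\le|w|\le2r$, the matrix $X=U^{-1}G_R$ satisfies
\[
X=1+O(R^{-1/3}),\qquad\dbar X=O(e^{-cR}).
\]
The first estimate holds because $|y|^{-1}=O(R^{-2/3})$ and conjugation by $\mathsf d$ costs at most $R^{1/3}$. The second holds because $k_R$ and $h_\infty$ are exponentially close on the annulus.

Let $\chi$ be a cutoff function equal to one on $|w|\le r$ and zero near $|w|=2r$. For large $R$, define $\Psi:E'\to E$ to be the identity outside the discs, and to send the frame $eU$ to $eU(1+\chi(X-1))$ on each disc. On $|w|\le r$ the latter frame is $eG_R$, so $\Psi$ is a smooth isomorphism. Consider the difference
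\[
\Psi^{-1}(\dbar_E+\zeta R\varphi^{*h_R})\Psi-\dbar_{E'} .
\]
It is exponentially small outside the discs by \eqref{MS}, and on $|w|\le r$ by \eqref{close}. On the annuli it is $O(R^{-1/3})$ by the estimates for $X$.

Stability is open, and the map to $\cN$ is continuous, in the uniform topology on $\dbar$-operators. This follows from the usual slice theorem with $W^{1,p}$ gauge transformations, $p>2$. Since $E'$ ranges over a compact family of stable bundles, the lemma follows.
\end{proof}

\subsection{The Degree Argument}

\begin{proof}[Proof of Proposition \ref{P3}(b)]
The Hitchin map on $H^0(\End_0E_i\otimes K_\Sigma)$ is given by $d$ homogeneous polynomials in $d$ variables. By very stability their only common zero is the origin, so the map is finite and surjective. Fix $u_0\in\mathbf B^\circ$. The equation $\Pi(u_0,v)\cong E_i$ then has a finite nonempty set of solutions $v\in\mathsf H/\Lambda$.

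Choose a small closed ball $D_i\subset\mathsf H$ centred at a lift of one solution and containing no other. We may assume that $\Pi(u_0,\cdot)$ maps $D_i$ into a coordinate ball of $\cN$ centred at $E_i$. This map is holomorphic, between manifolds of equal dimension, and has an isolated preimage of $E_i$. Its degree over $E_i$ is therefore positive. Let $\varrho>0$ be smaller than the coordinate distance from $E_i$ to $\Pi(u_0,\p D_i)$ for $i=1,2$. We also take the balls so small that the translates of $D_2-D_1$ by $\Lambda$ are disjoint.

Choose the ball $O$ around $u_0$ so that two conditions hold. First, for $u\in O$, the map $\Pi(u,\cdot)$ sends $D_i$ into the same chart and is within $\varrho/3$ of $\Pi(u_0,\cdot)$. Second,
\[
\kappa:=\kappa_{\zeta_2}-\kappa_{\zeta_1}=\kappa_{\zeta_2-\zeta_1}
\]
is a diffeomorphism of $O$ onto its image. This is possible because $\zeta_1\ne\zeta_2$.

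Let $l\in\Lambda$ satisfy
\begin{equation}\label{lattice}
l+D_2-D_1\subset R\,\kappa(O).
\end{equation}
For $(v_1,v_2)\in D_1\times D_2$, define
\[
u=\kappa^{-1}\Big(\frac{l+v_2-v_1}{R}\Big),\qquad v=v_1-R\kappa_{\zeta_1}(u).
\]
Then $v+R\kappa_{\zeta_i}(u)\equiv v_i$ mod $\Lambda$ for both $i$. Consider the map
\[
(v_1,v_2)\longmapsto\big(E_{\zeta_1}(R;u,v),\,E_{\zeta_2}(R;u,v)\big).
\]
It is continuous because harmonic metrics depend continuously on stable Higgs bundles. By Lemma \ref{asym}, for $R$ above a bound independent of $l$, its $i$th component is within $2\varrho/3$ of $\Pi(u_0,v_i)$. The linear homotopy to $\Pi(u_0,\cdot)\times\Pi(u_0,\cdot)$ therefore avoids $(E_1,E_2)$ on $\p(D_1\times D_2)$. So the map has positive degree over $(E_1,E_2)$ and attains this value.

Each $l$ satisfying \eqref{lattice} thus gives a solution with boundary datum $(E_1,E_2)$ and energy at most $CR^2$. For fixed $R$, different $l$ give different $u$, because the sets $l+D_2-D_1$ are disjoint. The solutions then have different spectral curves and are distinct in $\cM$. Since $\kappa(O)$ has nonempty interior and $\Lambda$ has rank $2d$, at least $c'R^{2d}$ lattice vectors satisfy \eqref{lattice}. Taking $R=\sqrt{T/C}$ completes the proof.
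\end{proof}

\section{Discussion and Future Directions}

On a closed surface, the poles of $\omega_Z$ carry holomorphic bundles, and the 4d field equations interpolate between them. The on-shell action plays the role of Hamilton's principal function for this problem. When the two points of $Z$ coincide, it is obtained by a Legendre transform. When they are distinct, it has infinitely many classical solutions to choose from, and those constructed here are labelled by lattice vectors of a Prym variety.

Several questions remain open. We have not decided when the solution in Proposition \ref{P3}(a) is unique, and Proposition \ref{P3}(b) gives only a lower bound on the number of solutions. A matching upper bound would require control near singular spectral curves.

Both existence proofs use very stability, in different ways. In (a) it gives the coercivity \eqref{vs}. In (b) we only need $E_1$ and $E_2$ to arise as pushforwards of isolated line bundles on one common spectral curve over $\mathbf B^\circ$. It would be interesting to determine exactly which stable boundary data admit solutions. Extensions to other gauge groups and to punctured surfaces are also natural next steps.

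\end{document}
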